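# Principal-Agent Hypothesis Testing When the Agent Reports the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator who approves a product on the strength of a trial usually receives the data from the product's sponsor. The sponsor can misreport any record, and the regulator can afford to check only some. We determine exactly how much statistical evidence can be obtained in this situation. Suppose the data follow $Q$ and the null $\mathcal P$ is convex and compact. With $n$ records and $k$ audits, the optimal expected log $e$-value over all interactive protocols is
$$\min_M\big\{n\,\mathrm{KL}(Q\|M)+k\,D_\infty(M\|\mathcal P)\big\},$$
where $D_\infty$ is the max-divergence. We then give a single statistical contract under which no combination of bluffing, optional stopping and fabrication is profitable for an ineffective product. In large markets it has the smallest welfare loss of any such contract, including the leading constant, even when sponsors are uncertain about their products. For a simple null the optimal audit rule is explicit.

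## 1 Introduction

Drug regulators, journal editors and company managers act on experiments that they did not run. The data reach them through the party who gains from a favorable decision.

Bates, Jordan, Sklar and Soloff (2022) showed how a regulator (the *principal*) can take account of the motives of such a party (the *agent*). If profit is capped at the cost of the trial times an $e$-value, an agent with an ineffective product cannot gain by running a trial. Because $e$-values grow exponentially with the sample size, effective products pay little for this safeguard. The argument assumes that the principal sees the true data. An agent who can edit the data can earn the largest license with a worthless product.

In practice, regulators require trials to be registered, and they compare some of the reported records with source documents. Which records should be checked, and how many? How much should the unchecked records count? We answer these questions, optimizing over all interactive protocols and guarding against all strategies of the agent.

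- Theorem 1 gives the exact trade-off between records, audits and evidence at every sample size.
- Theorem 2 gives the least cost of certifying an effective product under an incentive-aligned contract, and one contract that attains it for every type.
- Theorem 3 shows that this contract is first-order optimal for the principal when agents are uncertain about their products. It matches contracts designed with knowledge of the agent's belief.
- Proposition 3 shows that audits cannot replace registration. Without registration, the cost of certification can grow linearly in the market size instead of logarithmically.

### 1.1 Audits affect inference: a simple example

Suppose each subject responds with probability $0.5$ if a drug is ineffective and $0.55$ if it is effective. A subject costs 10,000 dollars, as does an audit, and the market is worth one billion dollars. The agent's license starts at 10,000 dollars. It is multiplied by $1.1$ for each response and by $0.9$ for each non-response. An effective drug reaches the full market after about 2,300 subjects.

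Now let the agent report the outcomes, and cancel the license if an audit exposes a false report.

- **Case 1: uniform audits.** The principal checks each record with probability 10%. An agent with an ineffective drug can report 121 responses in a row, which is enough for the full market. He escapes detection with probability $0.95^{121}\approx0.002$. He therefore expects about 2 million dollars, and spends about 0.2 million before he is caught.
- **Case 2: targeted audits.** The principal checks each reported response with probability $2/11$ and checks nothing else. For an effective drug this is again 10% of the records. A false response now multiplies the license by $1.1\times9/11=0.9$ on average, the same as the truth. Fabrication gains nothing, and no evidence is lost.

With a smaller audit budget, or with Gaussian data, some evidence must be lost. Our results say exactly how much.

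### 1.2 Related work

Tetenov (2016) tied the significance level to the ratio of trial cost to profit, and Bates et al. (2022) connected this idea to $e$-values. Later work treats private priors and risk aversion (Bates et al., 2023; Shi et al., 2024), screening menus (Shi et al., 2025; Ramdas, 2026) and sequential experiments (Artola Velasco et al., 2026; Chugg et al., 2026). In these models the evidence reaches the principal unaltered.

Costly verification is a classical subject in economics (Townsend, 1979; Border and Sobel, 1987; Glazer and Rubinstein, 2004). Perez-Richet and Skreta (2022) design tests under falsification. Felgenhauer and Schulte (2014) and McCloskey and Michaillat (2024) study researchers who conceal unfavorable experiments, as in our Section 4.

Checking a claim can take quadratically fewer observations than establishing it. This is known for election audits (Lindeman and Stark, 2012) and for interactive proofs (Goldwasser et al., 2021). See Azar et al. (2026) and Couteau et al. (2026) for recent work on verifying claims about data and models. The square-root saving in Section 3.1 has the same order as in those settings. Our contribution there is the exact trade-off.

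The closest construction is the *active $e$-value* of Xu et al. (2025), which uses an untrusted proxy to decide whether to compute a costly $e$-value. Kuang et al. (2025) characterize a class of such statistics and show that every query rule is admissible within it. Our one-round update belongs to their class and uses the query probability of Xu et al., so its validity is essentially their observation. We identify the updates that are optimal for a given audit budget, and prove that no protocol of any form does better. We also use the duality between growth-optimal $e$-values and KL projections (Grünwald et al., 2024) and a formula of Rockafellar and Uryasev (2000). The clipped likelihood ratio in Section 3 resembles that of Huber (1965).

## 2 Incentive-aligned testing with audits

### 2.1 Setting

Records take values in a Polish space. The agent's *type* is the distribution of his i.i.d. records $Z_1,Z_2,\dots$. The null types form a nonempty, convex, weakly compact set $\mathcal P$. Examples are a single distribution, all distributions on $[-1,1]$ with nonpositive mean, and the hypothesis that an outcome in $[0,1]$ is independent of a fair-coin treatment assignment. We write $Q\notin\mathcal P$ for a nonnull type and assume $\min_{P\in\mathcal P}\mathrm{KL}(Q\|P)<\infty$.

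Fix a cost per subject $c>0$, a cost per audit $d>0$ and a market size $R>c$.

> **Statistical contract with audits.** The principal commits to a rule, possibly randomized, for conducting these moves in any order.
> 1. *Enroll.* The agent publicly enrolls the next subject, pays $c$, and privately observes the record $Z_i$.
> 2. *Talk.* Either party sends a message. The agent's messages need not be true.
> 3. *Audit.* The principal picks an enrolled subject not yet audited and learns $Z_i$. The agent pays $d$.
> 4. *End.* The principal issues a license to earn $L\in[0,R]$.

The moves open to the agent depend only on the public history. He may walk away after any move. We set $L=0$ if he does, or if play never ends.

Let $N$ be the number of subjects, $K$ the number of audits, and $C=cN+dK$ the total cost. A *strategy* $\sigma$ is any measurable, possibly randomized, rule for the agent's moves. We write $\mathbb E^\sigma_Q$ for expectation under type $Q$ and strategy $\sigma$, and drop $\sigma$ when it is clear.

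**Definition 1 (Incentive alignment).** A contract has *slack* $s\ge0$ if $\mathbb E_P^\sigma[L-C]\le s$ for all $P\in\mathcal P$ and all $\sigma$. It is *incentive-aligned* if it has slack zero.

Our lower bounds allow slack, so they also cover contracts that deter null agents with the help of fees or fines totalling at most $s$.

### 2.2 The menu of audited bets

Let $\mathcal E$ be the set of one-record $e$-values, that is, functions $f\ge0$ with $\mathbb E_Pf\le1$ for all $P\in\mathcal P$. An *audited bet* consists of an $e$-value $f\in\mathcal E$, a stake $\gamma\in[0,1)$ and a discount $\lambda\in(0,1]$. It defines
$$g(y)=1-\gamma+\lambda\gamma f(y),\qquad p(y)=1-\frac{1-\gamma}{g(y)}.$$

> **Menu of audited bets.** The agent's account starts at $W_0=c$. In round $i=1,2,\dots$:
> 1. The agent announces an audited bet, enrolls a subject, observes $Z_i$ and reports a value $Y_i$.
> 2. The principal audits the subject with probability $p(Y_i)$.
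> 3. The account is multiplied by $g(Y_i)$ if there is no audit, by $g(Y_i)/\lambda$ if an audit confirms the report, and by $0$ otherwise.
>
> After any completed round the agent may stop and take $L=\min(W_i,R)$.

The agent chooses the bets, and with them the rate at which he is audited. The principal needs no knowledge of his type.

**Proposition 1.** *For every null type and every strategy, $(W_i)$ is a nonnegative supermartingale. Hence $\mathbb E_P[L]\le c$, and the menu of audited bets is incentive-aligned.*

All proofs are in the appendices.

### 2.3 Optimality of the menu of audited bets

#### 2.3.1 The evidence in $n$ records and $k$ audits

An *evidence protocol* has the same moves as a contract, but ends with a number $E\ge0$ satisfying $\mathbb E^\sigma_P[E]\le1$ for all $P\in\mathcal P$ and all $\sigma$. Thus $E$ is an $e$-value however the agent behaves. Let $V(n,k)$ be the supremum of $\mathbb E_Q^\sigma[\log E]$ over all evidence protocols and strategies with $\mathbb E^\sigma_QN\le n$ and $\mathbb E^\sigma_QK\le k$. Define the max-divergence
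$$D_\infty(M\|\mathcal P)=\inf\{a\ge0: M\le e^aP\text{ for some }P\in\mathcal P\}.$$

**Theorem 1.** *For every integer $n\ge1$ and every real $k>0$,*
$$V(n,k)=\min_M\big\{n\,\mathrm{KL}(Q\|M)+k\,D_\infty(M\|\mathcal P)\big\},\tag{1}$$
*where $M$ ranges over all distributions. The supremum is approached by $E=W_n/c$, with truthful reports and i.i.d. choices of audited bets.*

The distribution $M$ is what a forger makes his data look like. He can imitate $M$ while leaving each record intact with probability $e^{-D_\infty(M\|\mathcal P)}$, so each audit yields $D_\infty(M\|\mathcal P)$ units of evidence against him. Each report yields a further $\mathrm{KL}(Q\|M)$, because $M$ differs from $Q$. The theorem says that the best forgery of this simple kind is the only obstacle. Adaptive questioning and correlated audits add nothing.

**Corollary 1 (Chernoff–Stein lemma with audits).** *Fix $\kappa>0$ and a power in $(0,1)$. Consider approval protocols that always use at most $n$ records and $\kappa n$ audits, and in which type $Q$ can attain that power. The smallest achievable type-I error, in the worst case over null types and strategies, is $\exp\{-nV(1,\kappa)+o(n)\}$.*

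#### 2.3.2 The cost of certification

Once records and audits have prices, the relevant quantity is the evidence obtained per dollar:
$$\rho(Q)=\min_M\max\Big\{\frac{\mathrm{KL}(Q\|M)}{c},\ \frac{D_\infty(M\|\mathcal P)}{d}\Big\}\in(0,\infty).$$
The asymptotic statements in Theorems 2 and 3 refer to $R\to\infty$ with everything else fixed.

**Theorem 2.** *(a) Let $u>0$. There is a constant $A$, depending only on $Q,\mathcal P,c,d,u$, such that every contract with slack $s$ and every strategy satisfy*
$$\mathbb E_Q\big[u(R-L)+C\big]\ \ge\ \frac1{\rho(Q)}\log\frac R{1+s}-A .$$
*(b) Under the menu of audited bets, type $Q$ has a truthful strategy with $L=R$ almost surely and*
$$\mathbb E_Q[C]\le(1+o(1))\frac{\log R}{\rho(Q)}.$$

With $u=1$, the left side in (a) is the amount by which the agent's profit falls short of the market size. The menu therefore minimizes this shortfall, to first order, for all effective products at once.

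#### 2.3.3 Uncertain agents and the principal's utility

Bates et al. (2022) ask which protocol gives optimal utility when the agent does not know his own type. Let the type be drawn from a finitely supported belief $\mu$, known to the agent, that gives positive probability to some nonnull type.

The principal gains $u_1>0$ per unit of license granted to a nonnull type and loses $u_0>0$ per unit granted to a null type. She also counts the resources spent. Her loss relative to knowing the type is
$$\mathrm{Loss}=\mathbb E\big[u_1(R-L)\mathbf 1\{\text{nonnull}\}+u_0L\,\mathbf 1\{\text{null}\}+C\big].$$
With $P$ and $Q$ ranging over the null and nonnull types in the support of $\mu$, put
$$\Gamma(\mu)=\sum_Q\frac{\mu(Q)}{\rho(Q)}+\sum_P\frac{\mu(P)\,c}{\min_Q\mathrm{KL}(P\|Q)}.$$
To avoid questions of existence, call a strategy a *best response* if its expected profit $\mathbb E[L-C]$ is within $1$ of the supremum.

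**Theorem 3.** *Fix any such $\mu$ and any $u_0,u_1>0$.*

*(a) For all contracts with slack $R^{o(1)}$ and all strategies, $\mathrm{Loss}\ge(1-o(1))\,\Gamma(\mu)\log R$.*

*(b) Under the menu of audited bets, every best response has $\mathrm{Loss}=(1+o(1))\,\Gamma(\mu)\log R$.*

In (a), the principal may know $\mu$ and may even dictate the agent's strategy. In (b), she does neither.

For a simple null, the restriction on slack can be removed. Consider a population with finitely many beliefs, in which a positive fraction of agents know that they are null. Any contract whose average loss under best responses is $O(\log R)$ gives those agents an expected license of $O(\log R)$. It therefore has slack $O(\log R)$, and (a) applies. So the menu is first-order optimal among *all* contracts for this population, although it uses no information about the population.

## 3 The agent's best response

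For a simple null the optimal bet has a closed form. Let $\mathcal P=\{P\}$, let $P$ and $Q$ be mutually absolutely continuous, and write $\ell=dQ/dP$. For a threshold $t>0$, define
$$\kappa_t=\mathbb E_P(\ell-t)^+,\qquad\lambda_t=\frac{1-\kappa_t}{t},\qquad\frac{dM_t}{dP}=\frac{\min(\ell,t)}{1-\kappa_t}.$$
As $t$ varies, $\kappa_t$ takes every value in $(0,1)$.

**Proposition 2.** *Suppose $\kappa_t>0$. The bet $f=(\ell-t)^+/\kappa_t$, $\gamma=\kappa_t$, $\lambda=\lambda_t$ has*
$$g=\lambda_t\max(\ell,t),\qquad p=(1-t/\ell)^+,\qquad\mathbb E_Qp=\kappa_t .$$
*Repeating it $n$ times attains*
$$V(n,n\kappa_t)=n\big\{\mathrm{KL}(Q\|P)-(1-\kappa_t)\,\mathrm{KL}(M_t\|P)\big\}.\tag{2}$$
*If $\mathbb E_Q(\log^+\ell)^2<\infty$, one of these bets reaches $L=R$ at expected cost $\log R/\rho(Q)+O(1)$. It therefore matches Theorem 2(a) up to an additive constant.*

Only favorable reports are audited, and more favorable reports are audited more often. The distribution $M_t$ is the law of the unaudited records. By (2), the evidence lost to distrust is exactly the divergence of those records from the null. The audit rule makes them look as null as the budget allows. In Section 1.1, $t=0.9$ gives $M_t=P$, which is why nothing was lost.

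### 3.1 A Gaussian example

Let $P=\mathcal N(0,1)$ and $Q=\mathcal N(\theta,1)$ with $\theta>0$, and take $t=e^{\theta x-\theta^2/2}$. The principal audits a report $y>x$ with probability $1-e^{-\theta(y-x)}$ and does not audit lower reports. Since $f$ is nondecreasing, the same bet is valid, and hence optimal, against all Gaussian nulls with unit variance and nonpositive mean.

Let $G$ be standard normal. The distribution $M_t$ is the exponential tilt of $P$ by $\theta\min(z,x)$. Taylor expansion at $\theta=0$, with $x$ fixed, gives
$$\kappa_t=\theta\,\mathbb E(G-x)^++O(\theta^2),\qquad\mathrm{KL}(M_t\|P)=\tfrac{\theta^2}2\mathrm{Var}(\min(G,x))+O(\theta^3).$$
With trusted data the evidence per record is $\theta^2/2$. By (2), the fraction retained tends to $1-\mathrm{Var}(\min(G,x))$ as $\theta\to0$.

| Cutoff $x$ | Fraction audited | Evidence retained |
|---|---|---|
| $1$ | $0.08\,\theta$ | 25% |
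| $0$ | $0.40\,\theta$ | 66% |
| $-1$ | $1.08\,\theta$ | 93% |
| $-2$ | $2.01\,\theta$ | 99.4% |

A trial at a fixed significance level needs $n\asymp\theta^{-2}$ subjects. Thus $O(\sqrt n)$ audits retain any fixed fraction of its evidence, while $o(\sqrt n)$ audits retain a vanishing fraction under every protocol.

## 4 Incentives and trial registration

So far, enrollment has been public. Suppose instead that the agent draws records in private at cost $c$ each. He then chooses which of them to present as subjects, presenting each at most once. Take $P$ and $Q$ as in Section 3, and let $\beta(\alpha)$ be the power of the Neyman–Pearson test of level $\alpha$ based on a *single* record.

**Proposition 3.** *Without registration, every incentive-aligned contract and every strategy satisfy*
$$\mathbb E_Q[R-L+C]\ge\frac{c}{\beta(c/R)},$$
*even if $d=0$. There is an incentive-aligned contract that attains $c/\beta(c/R)+d$.*

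The matching contract approves the product as soon as the agent exhibits one sufficiently extreme record. Without registration, then, the principal gains nothing by aggregating records.

In the Gaussian example the bound is $R\exp\{-(1+o(1))\theta\sqrt{2\log R}\}$, compared with order $\log R$ under registration. In Section 1.1 the bound is $R/1.1$, or about 909 million dollars. The registered and audited trial there costs about 25 million.

### 4.1 Limitations

We assume that an audit reveals the true record, so tampering with the source documents themselves is outside the model. Theorem 1 is exact, but Theorems 2 and 3 establish optimality only for large markets, and Theorem 3 assumes finitely supported beliefs. Appendix B extends Theorem 1 asymptotically to nonconvex nulls. We have not extended Theorems 2 and 3 to that case.

## 5 Discussion

Hypothesis testing remains efficient when an interested party reports the data, provided that subjects are registered and favorable records are audited at the right rate. Formula (1) takes the place of the KL divergence as the measure of what an experiment can establish.

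**Audits reduce fabrication to selection.** The distributions with $\lambda M\le P$ are those that a null agent could produce by keeping a fraction $\lambda$ of his records. In the proofs, $g$ is an ordinary $e$-value against this enlarged null, and each passed audit earns a bonus of $1/\lambda$. Methods for building $e$-values against composite nulls can therefore be used to design audits.

**Reports can arrive in one batch.** If $n$ and the bets are fixed in advance, the agent may see all records before submitting all reports. Given the records and reports, the audits are independent. The mean of $W_n/c$ is then still at most $\prod_i(1-\gamma_i+\gamma_if_i(Z_i))$, so the value (1) is available in a conventional fixed-size trial.

## Appendix A: Proofs

**Change of measure.** For a fixed protocol and strategy, the play is a function of the records and of both parties' random seeds. The count $N$ is a stopping time for the filtration generated by the seeds and $Z_1,\dots,Z_n$. On $\{N=n\}$ these variables determine the whole play.

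Let $Q,M$ be any distributions with $\mathrm{KL}(Q\|M)<\infty$ and $\mathbb E_QN<\infty$, and put $\Lambda_n=\prod_{i\le n}\frac{dQ}{dM}(Z_i)$. Let $X\ge0$ be a function of the play and the enrolled records. Summing over the values of $N$, and using Wald's identity, gives
$$\mathbb E_Q[X/\Lambda_N]\le\mathbb E_M[X],\qquad\mathbb E_Q\log\Lambda_N=\mathrm{KL}(Q\|M)\,\mathbb E_QN.\tag{3}$$
Since $\log x\le x-1$, it follows that
$$\mathbb E_M[X]\le1\quad\Longrightarrow\quad\mathbb E_Q\log X\le\mathrm{KL}(Q\|M)\,\mathbb E_QN.\tag{4}$$

**The enlarged null.** For $\lambda\in(0,1]$, let
$$\mathcal P_\lambda=\{M:\lambda M\le P\text{ for some }P\in\mathcal P\},\qquad J(\lambda)=\min_{M\in\mathcal P_\lambda}\mathrm{KL}(Q\|M).$$
The set $\mathcal P_\lambda$ is convex and tight. Inequalities between measures pass to weak limits, so it is weakly compact and equals $\{M:D_\infty(M\|\mathcal P)\le\log(1/\lambda)\}$. KL divergence is weakly lower semicontinuous. Hence the minima in (1), in $J$ and in $\rho$ are attained. In particular, $\rho(Q)>0$ because $Q\notin\mathcal P$.

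We use Sion's (1958) theorem in the following form. On a product of convex sets, one of them compact, infimum and supremum may be exchanged for a separately continuous convex-concave function.

**Lemma 1 (Forgery).** *Let $P,M$ be distributions and $w$ a $[0,1]$-valued function with $w\,dM\le dP$. Put $\Pi=\prod_{i\text{ audited}}w(Z_i)$. For every strategy $\sigma$ there is a strategy $\sigma'$ with*
$$\mathbb E_P^{\sigma'}[L]\ge\mathbb E_M^\sigma[\Pi L],\qquad\mathbb E_P^{\sigma'}[C]\le\mathbb E_M^\sigma[C].$$
*The same holds with $E$ in place of $L$. If $\lambda M\le P$, we may take $\Pi=\lambda^K$.*

*Proof.* On observing $Z_i\sim P$, the agent *keeps* it with probability $\frac{d(wM)}{dP}(Z_i)$ and sets $\tilde Z_i=Z_i$. Otherwise he draws $\tilde Z_i$ from the normalization of $(1-w)\,dM$. Then the $\tilde Z_i$ are i.i.d. with law $M$. Given all the $\tilde Z_i$, the records are kept independently, with probabilities $w(\tilde Z_i)$.

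Let $\sigma'$ run $\sigma$ on the $\tilde Z_i$ and walk away as soon as a record that was not kept is audited. Compare this with the play of $\sigma$ that has the same seeds and true records $\tilde Z_i$. The two plays agree until such an audit, which gives the bound on cost. The audited set in the comparison play is a function of its seeds and the $\tilde Z_i$. Given these, the two plays agree to the end with probability at least $\prod_{i\text{ audited}}w(\tilde Z_i)$. ∎

**Lemma 2 (Good bets exist).** *If $j<J(\lambda)$, there is an audited bet with discount $\lambda$, bounded $f$, and $\mathbb E_Q\log g>j$.*

*Proof.* The Donsker–Varadhan formula states that
$$\mathrm{KL}(Q\|M)=\sup_\varphi\{\mathbb E_Q\varphi+1-\mathbb E_Me^\varphi\},$$
with the supremum over bounded continuous $\varphi$. By Sion's theorem, some such $\varphi$ has $\mathbb E_Q\varphi+1-v>j$, where $v=\max_{M\in\mathcal P_\lambda}\mathbb E_Me^\varphi$. Let $g_0=e^\varphi/v'$ with $v'$ slightly larger than $v$. Since $\log v\le v-1$,
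$$\mathbb E_Q\log g_0>j,\qquad\max_{M\in\mathcal P_\lambda}\mathbb E_Mg_0<1.$$

For $b\in[\inf g_0,\sup g_0]$, put $H(b,P)=b+\mathbb E_P(g_0-b)^+/\lambda$. Given $P\in\mathcal P$, choose $b$ with $P(g_0>b)\le\lambda\le P(g_0\ge b)$. Let $\lambda M$ consist of all the mass of $P$ on $\{g_0>b\}$, together with enough of its mass on $\{g_0=b\}$ to total $\lambda$. Then $M\in\mathcal P_\lambda$ and $H(b,P)=\mathbb E_Mg_0$. Hence $\sup_P\min_bH(b,P)<1$.

The function $H$ is convex in $b$ and affine in $P$. Sion's theorem gives a single $b$ with $H(b,P)<1$ for all $P\in\mathcal P$. In particular $0<b<1$. Take $\gamma=1-b$ and $f=(g_0-b)^+/(\lambda\gamma)$. Then $f\in\mathcal E$ and $g=\max(g_0,b)\ge g_0$. ∎

**Proof of Proposition 1.** Condition on the past, the bet, the record $z$ and the report $y$. If $y\ne z$, the mean multiplier is $(1-p(y))g(y)=1-\gamma$. If $y=z$, it is
$$1-\gamma+p(z)g(z)/\lambda=1-\gamma+\gamma f(z).$$
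Walking away counts as multiplier zero. In every case the mean is at most $1-\gamma+\gamma f(z)$. The bet is fixed before $z$ is drawn, so this bound has null expectation at most $1$. Optional stopping gives $\mathbb E_PL\le c\,\mathbb P_P(N\ge1)\le\mathbb E_PC$. ∎

**Proof of Theorem 1.** *Upper bound.* Take $M$ with both divergences finite, and put $\lambda=e^{-D_\infty(M\|\mathcal P)}$. Lemma 1 gives $\mathbb E_M^\sigma[\lambda^KE]\le1$. By (4),
$$\mathbb E_Q\log E\le n\,\mathrm{KL}(Q\|M)+k\log(1/\lambda).$$

*Lower bound.* Under truthful reporting, a bet has audit rate $\mathbb E_Qp$. Its *growth*, the expected log multiplier, is
$$\mathbb E_Q\log g+\log(1/\lambda)\,\mathbb E_Qp.$$
Let $F(\kappa)$ be the supremum of the mean growth over random choices among finitely many bets with bounded $f$, subject to a mean audit rate of at most $\kappa$. The function $F$ is concave and nondecreasing on $[0,\infty)$. It is nonnegative because $\gamma=0$ is allowed, and finite by the upper bound. So it has a supergradient $a\ge0$ at $\kappa=k/n$.

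Put $\lambda=e^{-a}$ and let $j<J(\lambda)$. If the bet of Lemma 2 has audit rate $\kappa'$, then
$$j+a\kappa'\le F(\kappa')\le F(\kappa)+a(\kappa'-\kappa).$$
Letting $j\uparrow J(\lambda)$ gives
$$F(\kappa)\ge J(\lambda)+a\kappa\ge\min_M\{\mathrm{KL}(Q\|M)+\kappa D_\infty(M\|\mathcal P)\}.$$
By Proposition 1, $W_n/c$ is the output of an evidence protocol, so $V(n,k)\ge nF(k/n)$. ∎

**Proof of Corollary 1.** Let $M$ attain the minimum for $V(1,\kappa)$. By the classical Chernoff–Stein lemma, a strategy that has the required power under $Q$ is approved under $M$ with probability at least $e^{-n\mathrm{KL}(Q\|M)-o(n)}$. By Lemma 1, some null type achieves at least $e^{-\kappa nD_\infty(M\|\mathcal P)}$ times this.

Conversely, $V(1,\cdot)$ is concave and hence continuous at $\kappa$. For $j<V(1,\kappa)$, choose i.i.d. bets with audit rate below $\kappa$ and growth above $j$. Approve if $W_n/c\ge e^{nj}$, and refuse if the audit budget runs out. The power tends to one by the law of large numbers. The type-I error is at most $e^{-nj}$ by Markov's inequality. ∎

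**Proof of Theorem 2.** Write $\rho=\rho(Q)$ and $\lambda=e^{-\rho d}$. We first show that
$$J(\lambda)=\rho c.\tag{5}$$
The minimizer defining $\rho$ gives $J(\lambda)\le\rho c$. Suppose $\lambda M\le P\in\mathcal P$ and $\mathrm{KL}(Q\|M)<\rho c$. For small $\varepsilon>0$, the mixture $M'=(1-\varepsilon)M+\varepsilon P$ has
$$D_\infty(M'\|\mathcal P)<\rho d,\qquad\mathrm{KL}(Q\|M')\le\mathrm{KL}(Q\|M)-\log(1-\varepsilon)<\rho c.$$
This contradicts the definition of $\rho$ and proves (5).

*(a)* Let $M$ attain (5), so that $M\ne Q$. Fix a strategy $\sigma$, which we may assume has $\mathbb E_QC<\infty$. Put $m_n=\min_{0\le i\le n}\Lambda_i\le1$.

Let $\bar\sigma$ draw $U$ uniformly from $(0,1)$ and follow $\sigma$, except that it walks away as soon as $\Lambda_n<U$. It enrolls more than $n$ subjects only if $U\le\Lambda_n$. Under $M$ this has probability at most $\mathbb E_M\sqrt{\Lambda_n}=\omega^n$, where $\omega=\mathbb E_M\sqrt{dQ/dM}<1$. Since $K\le N$,
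$$\mathbb E_M^{\bar\sigma}C\le A_0:=\frac{c+d}{1-\omega}.$$
Apply Lemma 1 to $\bar\sigma$ and use the definition of slack:
$$\mathbb E_M^\sigma[\lambda^KL\,m_N]=\mathbb E_M^{\bar\sigma}[\lambda^KL]\le A_0+s.$$

Let $S=\log(\Lambda_N/m_N)+\rho dK\ge0$. By (3), $\mathbb E_Q[Le^{-S}]\le A_0+s$. The process $1/\Lambda_n$ is a nonnegative $Q$-supermartingale, so Ville's inequality gives $\mathbb P_Q(-\log m_N>x)\le e^{-x}$. Thus $\mathbb E_Q[-\log m_N]\le1$. With (3) and (5), this yields $\mathbb E_QS\le\rho\,\mathbb E_QC+1$.

Put $\eta=\min\{u\rho,\,1/(A_0+s)\}$. For all $L\in[0,R]$ and $S\ge0$,
$$u\rho(R-L)+S+\eta Le^{-S}\ge1+\log(\eta R).$$
Indeed, the left side is affine in $L$, and at $L=0$ and $L=R$ the bound follows from $x\ge1+\log x$. Taking expectations,
$$\rho\,\mathbb E_Q[u(R-L)+C]\ge\log(\eta R)-1.$$
Since $\eta(1+s)$ is bounded below by a positive constant, this proves (a).

*(b)* Let $0<r<\rho$. By (5) and Lemma 2, there is a bet with discount $\lambda$, bounded $f$ and $\mathbb E_Q\log g>rc$. Let $I$ indicate an audit. Under truthful reporting the log multiplier is $\log g+\rho dI$. It is bounded, and
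$$\mathbb E_Q[\log g+\rho dI]\ge r\,\mathbb E_Q[c+dI].\tag{6}$$
Repeat the bet until $W_i\ge R$. The drift is positive, so this takes finite expected time. Wald's identity gives $r\,\mathbb E_QC\le\log(R/c)+B_r$, where $B_r$ bounds the log multiplier. Let $R\to\infty$ and then $r\uparrow\rho$. ∎

**Proof of Theorem 3.** *(a)* It suffices to consider sequences of $R$ along which $\mathrm{Loss}=O(\log R)$. Theorem 2(a) with $u=u_1$ gives the nonnull terms of $\Gamma$.

Let $B=\{L<R/2\}$. For null $P$ and nonnull $Q$ in the support, Markov's inequality bounds $\mathbb P_Q(B)$ and $\mathbb P_P(B^c)$ by some positive $\delta=O(R^{-1}\log R)$. Apply (4) to the pair $(P,Q)$ in place of $(Q,M)$, with $X=\frac12+\mathbf 1_B/(2\delta)$. Whenever $\mathrm{KL}(P\|Q)<\infty$, this gives
$$\mathrm{KL}(P\|Q)\,\mathbb E_PN\ge(1-\delta)\log(1/\delta)-\log2\ge(1-o(1))\log R.$$
Choosing the minimizing $Q$ gives the null terms of $\Gamma$.

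*(b)* We first exhibit a good truthful strategy. Fix $0<r_Q<\rho(Q)$ for each nonnull $Q$ in the support. Before each round, the agent computes a maximum likelihood estimate of his type within the support. If the estimate is a nonnull $Q$, he uses the bet in (6) with rate $r_Q$. Otherwise he takes $\gamma=0$, which leaves the account unchanged and causes no audit.

He stops when $W_i\ge R$, or when some null in the support has at least $R$ times the likelihood of every nonnull in the support. The support is finite, so the probability of a wrong estimate decays geometrically. The expected number of rounds with a wrong estimate is therefore $O(1)$.

Suppose the type is a nonnull $Q$, and let $C_i$ be the cost through round $i$. The process $\log W_i-r_QC_i$ has bounded increments, whose conditional mean is nonnegative when the estimate is right. Up to stopping, $\log W_i\le\log R+O(1)$. Optional stopping at bounded times and monotone convergence give $r_Q\mathbb E_QC\le\log R+O(1)$. By Ville's inequality, the second stopping condition ever occurs with probability $O(1/R)$. Hence $\mathbb E_Q[R-L]=O(1)$.

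Suppose the type is a null $P$. Audits occur only when the estimate is wrong, so $\mathbb E_PK=O(1)$. Fix $0<v_P<\min_Q\mathrm{KL}(P\|Q)$. The likelihood ratio of $Q$ to $P$ has $P$-mean at most one, so Chernoff's bound applies to the lower tail of the log likelihood ratio of $P$ to $Q$. After $i$ records, that log ratio is below $v_Pi$ with geometrically small probability. Hence $\mathbb E_PN\le(\log R)/v_P+O(1)$.

Now consider a best response, and write $T=\mathbb E[(R-L)\mathbf 1\{\text{nonnull}\}]$. Under any strategy the expected profit is
$$\mu(\text{nonnull})R-T-\mathbb EC+\mathbb E[L\mathbf 1\{\text{null}\}],$$
and the last term lies in $[0,c]$ by Proposition 1. Compare with the strategy above, and let each $r_Q$ and $v_P$ increase to its upper limit. This shows that
$$T+\mathbb EC\le(1+o(1))\Gamma(\mu)\log R.$$
Part (a) with $u_1=1/2$ gives $T/2+\mathbb EC\ge(1-o(1))\Gamma(\mu)\log R$. So $T=o(\log R)$ and $\mathbb EC=(1+o(1))\Gamma(\mu)\log R$. The claim follows for all $u_0,u_1$. ∎

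**Proof of Proposition 2.** We have $\lambda_t=\mathbb E_P\min(\ell/t,1)\in(0,1]$, and the formulas for $g$, $p$ and $\mathbb E_Qp$ follow by substitution. Also $g=dQ/dM_t$ and $\lambda_tM_t\le P$. The growth of the bet is therefore
$$\mathrm{KL}(Q\|M_t)+\kappa_t\log(1/\lambda_t)\ge\mathrm{KL}(Q\|M_t)+\kappa_tD_\infty(M_t\|\mathcal P).$$
By Theorem 1, the bet is optimal.

An audited record has $\ell>t$ and receives the multiplier $g/\lambda_t=\ell$. An unaudited record receives $\ell/(dM_t/dP)$. Since $(1-p)\,dQ=(1-\kappa_t)\,dM_t$, taking expected logarithms gives (2).

The map $t\mapsto\lambda_t$ is continuous, with limits $1$ and $0$. Choose $t$ with $\lambda_t=e^{-\rho d}$. By (5), $\mathbb E_Q\log g=\mathrm{KL}(Q\|M_t)\ge\rho c$. In particular $M_t\ne Q$, so $\kappa_t>0$, and (6) holds with $r=\rho$.

Lorden (1970) shows that a random walk with i.i.d. steps $X$ of positive mean overshoots any nonnegative level by at most $\mathbb E(X^+)^2/\mathbb EX$ in expectation. Here the multiplier lies between $1-\kappa_t$ and $\max(\ell,t)$, so this bound is finite. Wald's identity gives $\rho\,\mathbb E_QC\le\log R+O(1)$. ∎

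**Proof of Proposition 3.** Here $N$ counts all records drawn. Fix $t>0$ and a strategy $\sigma$ with $\mathbb E_QN<\infty$.

A null agent imitates $\sigma$ as follows. Whenever $\sigma$ calls for a record, he walks away with probability $\kappa_t$. Otherwise he draws records, accepting each with probability $\min(\ell/t,1)$, and uses the first one accepted. That record is genuine and has law $M_t$. The expected number of draws per call is $(1-\kappa_t)/\lambda_t=t$.

Since $(1-\kappa_t)M_t\le Q$, this play can be coupled with the play of type $Q$ so that they agree until the null agent walks away. He does so with probability at most $\kappa_t\mathbb E_QN$. Incentive alignment gives
$$\mathbb E_QL-R\kappa_t\,\mathbb E_QN\le ct\,\mathbb E_QN+d\,\mathbb E_QK.$$
The dual form of the Neyman–Pearson lemma is $\beta(\alpha)=\inf_{t>0}(t\alpha+\kappa_t)$. Put $\beta=\beta(c/R)$ and $x=\mathbb E_Q[L-dK]$. Minimizing over $t$ gives $x\le R\beta\,\mathbb E_QN$. Since $x\le R$ and $\beta\ge c/R$,
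$$\mathbb E_Q[R-L+C]\ge R-x+\frac{cx}{R\beta}\ge\frac c\beta.$$

For the matching contract, let $\phi$ be the Neyman–Pearson test of level $c/R$. When a record is presented with report $y$, audit it with probability $\phi(y)$. The first audit ends the play, with $L=R$ if the report is confirmed and $L=0$ otherwise. For a null agent,
$$\mathbb E_PL\le R\,\mathbb E_P\sum_{i\le N}\phi(Z_i)\le c\,\mathbb E_PN.$$
A truthful agent of type $Q$ needs $1/\beta$ records on average and one audit. ∎

## Appendix B: Nonconvex nulls

Without convexity, different nulls may call for audits of different records, and one audit rule must serve them all.

**Theorem 4.** *Let $\mathcal P$ be weakly compact but not necessarily convex, with $Q\ll P$ for all $P\in\mathcal P$. For $\kappa\in(0,1)$,*
$$\lim_{n\to\infty}\frac{V(n,\kappa n)}n=\sup_p\ \inf_{P\in\mathcal P}\ \inf_{M\ll P}\Big\{\mathrm{KL}(Q\|M)+\mathbb E_Q\Big[p\log^+\frac{dM}{dP}\Big]\Big\},$$
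*where $p$ ranges over measurable $[0,1]$-valued functions with $\mathbb E_Qp\le\kappa$.*

*Proof. Upper bound.* Fix a protocol and a strategy within the budgets. Let $\nu(B)$ be the expected number, under $Q$, of audited records lying in $B$. By Wald's identity $\nu\le nQ$, so $d\nu=np\,dQ$ for a feasible $p$. For any $P$ and $M\ll P$, apply Lemma 1 with $w=1/\max(1,dM/dP)$, and then (4). This bounds $n^{-1}\mathbb E_Q\log E$ by the expression in braces.

*Lower bound.* Fix a feasible $p$ and a number $j$ below the double infimum. Audit each report $y$ with probability $p(y)$.

Given a constant $b>0$ and a function $h\ge b$, use the multipliers
$$e_0=\min\Big\{h,\frac b{1-p}\Big\},\qquad e_1=\max\Big\{h,\frac{h-b}p\Big\}$$
for unaudited and confirmed reports respectively, and zero for exposed ones. When the record is $z$, a true report has mean multiplier at most $h(z)$. A false report has mean multiplier at most $b\le h(z)$. The resulting account is thus a supermartingale under any null for which $h$ has mean at most one.

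The growth of this account is $\mathbb E_Q[(1-p)\log e_0+p\log e_1]$. The integrand is at least $\log b$, and it is nondecreasing and $(1/b)$-Lipschitz in $h$.

Fix $P\in\mathcal P$ and put $\ell=dQ/dP$. Define
$$\frac{dM}{dQ}=\operatorname{median}\Big\{\frac{1-p}b,\frac1\ell,\frac1b\Big\},\qquad h=\max\{b,\min(\ell,\,b+p\ell)\}.$$
The mass of $M$ is continuous in $b$ and lies between $(1-\kappa)/b$ and $1/b$. Choose $b\in(0,1]$ so that it equals one.

Check separately the ranges $\ell\le b$, $b<\ell\le b/(1-p)$ and $\ell>b/(1-p)$. In each,
$$h=\ell+b\Big(1-\frac{dM}{dP}\Big),\qquad(1-p)\log e_0+p\log e_1=\log\frac{dQ}{dM}+p\log^+\frac{dM}{dP},$$
the first $P$-almost surely and the second $Q$-almost surely. Hence $\mathbb E_Ph=1$ and the growth exceeds $j$.

Now truncate $h$, approximate it in $L^1(P+Q)$ by a bounded continuous function that is at least $b$, and multiply $(b,h)$ by a constant slightly below one. By monotone convergence and the Lipschitz bound, we can keep the growth above $j$ while obtaining $\mathbb E_Ph<1$. The last inequality then holds on a weak neighborhood of $P$.

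Finitely many such neighborhoods cover $\mathcal P$. Run their accounts from initial value one on the same reports and audits, and let $E$ be the smallest account after $n$ rounds. Under each null, one of the accounts is a supermartingale, so this is an evidence protocol. Under $Q$ with truthful reports the log multipliers are i.i.d. and integrable. By the $L^1$ law of large numbers, $n^{-1}\mathbb E_Q\log E$ tends to the smallest of the finitely many growths, which exceeds $j$. ∎
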